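\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A parabolic element of Thompson's group]{A parabolic element of Thompson's group $F$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. S. Farley conjectured that every element of a diagram group attains its translation length on the associated CAT(0) cube complex. This is known to fail for R. Thompson's group $F$. We give a short proof that the element $g\in F$ found by Y. Algom-Kfir, B. Wajnryb and P. Witowicz has translation length $\sqrt2$ and does not attain it. The lower bound is read off from two orbits of a piecewise linear map of an interval. The upper bound comes from reordering the cells of $g^n$.
\end{abstract}
\maketitle

\section{Introduction}

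An isometry $g$ of a metric space $X$ has a translation length $|g|=\inf_{y\in X}d(y,gy)$. It is {\em semi-simple} if it moves some point by exactly $|g|$, and {\em parabolic} if it moves every point further.

By a theorem of Bridson \cite{B}, a finite-dimensional cube complex has no parabolic cellular isometries. In infinite dimension the basic example is a shift (compare \cite{BH}, Example II.8.28). Take the sequences $(u_j)$ which differ from $\dots,0,0,1,1,\dots$ by an element of $\ell^2(\mathbf Z)$. The square of the distance from such a sequence to its shift is $\sum_j(u_{j+1}-u_j)^2$. This sum is never zero, but it is small if the sequence climbs slowly.

For a finite semigroup presentation $P$ and a word $w$, Farley \cite{farley} constructed an action of the diagram group $D(P,w)$ on a proper CAT(0) cube complex $K(P,w)$. His Question 3.17 proposes the following.\par\smallskip

{\bf Farley Conjecture.} No element of $D(P,w)$ is a parabolic isometry of $K(P,w)$.\par\smallskip

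Two papers of 2012 disproved this, both using Thompson's group $F$. Salajan (\cite{S}, Theorem 1) showed that an element $h\in F$ without fixed points in $(0,1)$ satisfies $|h|^2=(\log_2h'(0))^2+(\log_2h'(1))^2$, and that it is parabolic if $h'(0)h'(1)\ne1$. Algom-Kfir, Wajnryb and Witowicz \cite{AWW} found a parabolic element $g$ with $|g|=\sqrt2$. Its end slopes have product $1$, so Salajan's criterion does not apply to it. They also showed that $g$ moves vertices by at least $2$ and centers of cubes by at least $3/2$. Their proof builds a convex subcomplex around each cube and its image, computes the action in the coordinates of that subcomplex, classifies the conjugates of $g$ with four cells, and constructs a minimizing sequence of points.

We prove all these statements about $g$, with $\sqrt3$ in place of $3/2$, and need none of those steps. Apart from the basic definitions we use only the fact that $K(P,w)$ is CAT(0). The idea is to map the whole complex, equivariantly and without increasing distances, to the product of a plane and an affine Hilbert space. On the plane $g$ is a translation by $\sqrt2$. The second factor contains the shift described above, and this forces every point to move a little more.

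The element $g$ is taken from \cite{AWW}, and the role of the two ends appears in both \cite{S} and \cite{AWW}. The coordinates in the plane are, up to a small correction, the characters of $F$, extended affinely to the complex as by Witzel and Zaremsky \cite{WZ}. The second factor is an instance of the standard passage from an almost invariant set to an action on a Hilbert space, which Farley applied to Thompson's groups in \cite{farley2}. Estimating $|g|$ through powers of $g$ is standard too. The shortening comes from the choice of the almost invariant set and from the factorization of $g^n$.

Section 2 contains the definitions and the statement of Theorem \ref{main}. The map to a Hilbert space is constructed in Section 3, and the two estimates for $|g|$ are proved in Section 4.

\section{Preliminaries}

We follow \cite{GS} and \cite{farley}, but need only the presentation $P=\langle x\mid x=xx\rangle$. Every edge is labelled $x$, so labels will be ignored.

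A {\em diagram} is a plane complex built from a path running from left to right, its {\em top path}, by attaching finitely many cells from below, each along a subpath of the current {\em bottom path}. A cell is either a {\em split}, with one top edge and two bottom edges, or a {\em merge}, with two top edges and one bottom edge. Diagrams are taken up to isotopy. Thus the cells may be attached in any order in which the top path of each cell is present when its turn comes. A diagram is {\em thin} if all its cells are attached directly to its top path.

If the bottom path of one cell is the top path of another, the two cells may be cancelled. Repeated cancellation leads to a unique {\em reduced} diagram (\cite{GS}, Theorem 3.17). When the lengths of the paths match, the product $UV$ is formed by placing $V$ under $U$ and reducing. This product is associative.

Let $w=xxx$. The vertices of $K=K(P,w)$ are the reduced diagrams with three top edges. Suppose that $U$ is a vertex and $\Phi$ is a thin diagram with $n$ cells which fits under $U$. Then the $2^n$ vertices $U\Phi'$, where $\Phi'$ retains a subset of the cells of $\Phi$, span a unit Euclidean cube, and all cubes of $K$ arise in this way. The distance $d$ between two points is the infimum of the lengths of chains of segments joining them, each segment lying in a cube. In particular
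\begin{equation}\label{diagonal}
d(U,U\Phi)\le\sqrt n .
\end{equation}
The space $(K,d)$ is CAT(0) (\cite{farley}, Theorem 3.13).

The vertices with three bottom edges form the group $D(P,w)$, which is Thompson's group $F$ (\cite{GS}, Example 6.4). It acts on $K$ by isometries: by left multiplication on the vertices, and affinely on each cube. The choice of $w$ does not matter. Left multiplication by a diagram $H$ with $l$ top edges and three bottom edges is an isometry $K\to K(P,x^l)$ which carries the action of $h$ to that of $HhH^{-1}$.

To describe $g$ we give names to edges, and write $u\to v$ for a cell with top path $u$ and bottom path $v$. The four cells
\begin{equation}\label{cells}
a_{j-1}\to a_jc_j,\qquad c_j\to p_jq_j,\qquad q_jp_{j-1}\to r_j,\qquad r_jb_{j-1}\to b_j
\end{equation}
form a diagram with top path $a_{j-1}p_{j-1}b_{j-1}$ and bottom path $a_jp_jb_j$. This is the element $g$ of \cite{AWW}. Figure \ref{figg} shows it for $j=1$. The index $j$ will serve to distinguish copies of $g$.

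\begin{figure}[ht]
\centering
\begin{picture}(250,140)(0,-70)
\put(0,0){\line(1,0){250}}
\multiput(0,0)(50,0){6}{\circle*{3}}
\qbezier(50,0)(100,50)(150,0)
\qbezier(0,0)(75,110)(150,0)
\qbezier(100,0)(150,-50)(200,0)
\qbezier(100,0)(175,-110)(250,0)
\put(22,5){$a_1$}\put(74,5){$p_1$}\put(117,5){$q_1$}
\put(171,5){$p_0$}\put(221,5){$b_0$}
\put(70,60){$a_0$}\put(88,29){$c_1$}
\put(152,-35){$r_1$}\put(171,-68){$b_1$}
\end{picture}
\caption{The diagram $g$, with names for its edges.}\label{figg}
\end{figure}

\begin{theorem}\label{main}
We have $|g|=\sqrt2$, and $d(y,gy)>\sqrt2$ for every $y\in K$. Hence $g$ is parabolic and the Farley Conjecture fails for $F$. Moreover $d(y,gy)\ge2$ if $y$ is a vertex, and $d(y,gy)\ge\sqrt3$ if $y$ is the center of a cube.
\end{theorem}

\section{A map from $K(P,w)$ to a Hilbert space}

Identify a path of $k$ edges with the interval $[0,k]$, and map the bottom path of each cell linearly onto its top path. Following a point upwards through the cells of a diagram $U$ gives an increasing piecewise linear homeomorphism $f_U$ from the bottom path of $U$ to its top path. Two cells which cancel give mutually inverse maps, so $f_{UV}=f_U\circ f_V$. For elements of $F$ this is the usual action on an interval.

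For $k\ge1$ put
$$Z_k=\{1,\dots,k-1\}\cup\{2^{-j}:j\ge1\}\cup\{k-2^{-j}:j\ge1\}.$$
These are the division points that appear in $(0,k)$ if one keeps splitting the first and the last edge. For a vertex $U$ with $k$ bottom edges define
$$\lambda(U)=\log_2f_U'(0),\qquad \rho(U)=\log_2f_U'(k),\qquad \psi_U=\mathbf 1_{f_U(Z_k)},$$
with one correction: if $k=1$ we subtract $1$ from $\rho(U)$. (Otherwise splitting the only edge would change both $\lambda$ and $\rho$.) Thus $\psi_U$ is an indicator function on $[0,3]$.

\begin{lemma}\label{map}
The maps $\lambda,\rho,\psi$ extend to $K$, affinely on each cube. For all $y,z\in K$ and $h\in F$:
\begin{enumerate}
\item[(a)] $\psi_y$ agrees with $\mathbf 1_{Z_3}$ outside a finite set;
\item[(b)] $d(y,z)^2\ge(\lambda(y)-\lambda(z))^2+(\rho(y)-\rho(z))^2+\sum_{t}(\psi_y(t)-\psi_z(t))^2$;
\item[(c)] $\lambda(hy)=\lambda(h)+\lambda(y)$, $\rho(hy)=\rho(h)+\rho(y)$ and $\psi_{hy}=\psi_y\circ f_h^{-1}$.
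\end{enumerate}
\end{lemma}

\begin{proof}
Consider a cube, and let $U$ be its vertex at which all the merges of the defining thin diagram, and none of its splits, have been attached. Let $U$ have $k$ bottom edges. A merge is undone by a split, so the vertices of the cube are the products $U\Phi_J$, where $J$ runs over the subsets of a fixed set $I\subset\{1,\dots,k\}$ and the thin diagram $\Phi_J$ splits the $i$-th edge for each $i\in J$.

The map $f_{\Phi_J}$ has slope $1/2$ under the split edges and slope $1$ elsewhere. It sends $Z_{k+|J|}$ onto $Z_k\cup\{i-\frac12:i\in J\}$, and $i-\frac12$ already belongs to $Z_k$ exactly when $i=1$ or $i=k$. So the map $\Psi=(\lambda,\rho,\psi)$ satisfies
$$\Psi(U\Phi_J)=\Psi(U)+\sum_{i\in J}v_i,\qquad
v_i=\begin{cases}
(-1,0,0)&\text{if } i=1,\\
(0,0,\mathbf 1_{\{f_U(i-1/2)\}})&\text{if } 1<i<k,\\
(0,-1,0)&\text{if } i=k>1.
\end{cases}$$
The vectors $v_i$ are orthonormal in $\mathbf R^2\oplus\ell^2([0,3])$, where $[0,3]$ carries the counting measure. Hence $\Psi$ extends to an affine map of the cube which preserves Euclidean distances. Affine extensions are unique, so they agree on common faces.

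Within one cube $\psi$ varies at only finitely many points of $[0,3]$, and at the diagram without cells it equals $\mathbf 1_{Z_3}$. Since $K$ is connected, this gives (a). The triangle inequality along a chain of segments gives (b). Finally, (c) holds at the vertices because $f_{hU}=f_h\circ f_U$ and $hU$ has as many bottom edges as $U$. It holds everywhere because both sides are affine on cubes.
\end{proof}

\section{The translation length of $g$}

\subsection{Estimating $|g|$ from below}

\begin{proposition}\label{below}
Every $y\in K$ satisfies $d(y,gy)>\sqrt2$. Vertices satisfy $d(y,gy)\ge2$, and centers of cubes satisfy $d(y,gy)\ge\sqrt3$.
\end{proposition}

\begin{proof}
Following the six vertices of Figure \ref{figg} down and up, we find that $f=f_g$ takes the values
$$\begin{array}{c|cccccc}
t&0&1&2&9/4&5/2&3\\ \hline
f(t)&0&1/2&3/4&1&2&3
\end{array}$$
and is linear in between. So $\lambda(g)=-1$ and $\rho(g)=1$, and Lemma \ref{map}(b),(c) gives
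\begin{equation}\label{energy}
d(y,gy)^2\ge2+\sum_{t\in[0,3]}\bigl(\psi_y(f(t))-\psi_y(t)\bigr)^2 .
\end{equation}
Here are the $f$-orbits of $1$ and $2$, with the points of $Z_3$ underlined:
\begin{gather*}
\cdots\mapsto 3-\tfrac38\mapsto3-\tfrac34\mapsto\underline{1}\mapsto\underline{\tfrac12}\mapsto\underline{\tfrac14}\mapsto\cdots,\\
\cdots\mapsto\underline{3-\tfrac14}\mapsto\underline{3-\tfrac12}\mapsto\underline{2}\mapsto\tfrac34\mapsto\tfrac38\mapsto\cdots.
\end{gather*}
Each orbit continues in both directions by halving the distance to the nearer end of $[0,3]$. By Lemma \ref{map}(a), along each of them $\psi_y$ is eventually $0$ in one direction and eventually $1$ in the other. Hence the sum in \eqref{energy} is positive, and $d(y,gy)>\sqrt2$.

The two orbits also show that the numbers $\delta_t=|\psi_y(f(t))-\psi_y(t)|$ add up to at least $2$. If $y$ is a vertex they are integers, so $\delta_t^2\ge\delta_t$ and $d(y,gy)^2\ge4$. If $y$ is the center of a cube, it is the midpoint of two opposite vertices, and the $\delta_t$ are multiples of $1/2$. Then $\delta_t^2\ge\delta_t/2$ and $d(y,gy)^2\ge3$.
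\end{proof}

\subsection{Estimating $|g|$ from above}

\begin{proposition}\label{above}
$|g|\le\sqrt2$.
\end{proposition}

\begin{proof}
The element $g^n$ is represented by the diagram with the cells \eqref{cells} for $j=1,\dots,n$. Attach all $n$ cells of the first kind, then those of the second kind, then the third, then the fourth. The bottom path changes as follows:
\begin{align*}
a_0p_0b_0&\xrightarrow{\ A\ }a_n\,c_n\cdots c_1\,p_0b_0\\
&\xrightarrow{\ S\ }a_n\,(p_nq_n)\cdots(p_1q_1)\,p_0b_0=a_np_n\,(q_np_{n-1})\cdots(q_1p_0)\,b_0\\
&\xrightarrow{\ M\ }a_np_n\,r_n\cdots r_1\,b_0\\
&\xrightarrow{\ B\ }a_np_nb_n .
\end{align*}
Thus $g^n=ASMB$, where $A$ splits the first edge $n$ times in succession, $S$ and $M$ are thin diagrams with $n$ cells each, and $B$ merges the last two edges $n$ times in succession.

The diagram $B$ leaves the first edge alone, and $A$ subdivides only that edge. So the cells of $BA$ can be attached in $n$ rounds, each consisting of one split at the left end and one merge at the right end. In other words $BA=T^n$, where $T$ is the thin diagram with $n+3$ top edges which splits the first edge and merges the last two. Now $A$ is a vertex of $K$ and $g^nA=ASMT^n$, so \eqref{diagonal} gives
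$$|g^n|\le d(A,g^nA)\le\sqrt n+\sqrt n+n\sqrt2 .$$

Every isometry $h$ of a CAT(0) space satisfies $|h|\le\frac12|h^2|$. Indeed, if $z$ is the midpoint of $[y,hy]$ then $hz$ is the midpoint of $[hy,h^2y]$, and comparison with a Euclidean triangle gives $d(z,hz)\le\frac12d(y,h^2y)$. Therefore, whenever $n$ is a power of $2$,
$$|g|\le\frac{|g^n|}{n}\le\sqrt2+\frac{2}{\sqrt n}.$$
Letting $n\to\infty$ proves the proposition.
\end{proof}

Propositions \ref{below} and \ref{above} together prove Theorem \ref{main}.

\end{document}
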